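\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=1pt,parsep=0pt}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{thm:unique}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\co}[1]{\overline{#1}}

\title{A Short Proof of the Uniqueness of the Tight Cut Decomposition of Uniformable Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting a matching covered graph along tight cuts for as long as possible produces a list of bricks and braces.
Lov\'asz proved that this list does not depend on the cuts used, and Beckenbach, Hatzel and Wiederrecht extended his theorem to uniformable hypergraphs.

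We give a short, self-contained proof of their theorem.
It rests on the fact that any two tight cuts can be refined to decompositions into the same four hypergraphs.
The argument needs no laminar families, and one computation covers all relative positions of the two cuts.
It also shows that uniformability can be replaced by a weaker condition that involves no weights.
\end{abstract}

\section{Introduction}

A \emph{perfect matching} of a graph or hypergraph is a set of edges that partitions the vertex set, and a cut is \emph{tight} if it contains exactly one edge of each perfect matching.
If both shores of a tight cut have at least two vertices, then shrinking one shore or the other gives two smaller hypergraphs from whose perfect matchings the original ones can be assembled.
The \emph{tight cut decomposition procedure} repeats this step as long as it can.

For graphs, Edmonds, Lov\'asz and Pulleyblank~\cite{ELP} used such decompositions to find the dimension of the perfect matching polytope.
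Lov\'asz~\cite{Lovasz} then showed that, apart from edge multiplicities, the final pieces are determined by the graph.
This is a starting point for much of the theory of matching covered graphs (see~\cite{LM}).

Beckenbach, Hatzel and Wiederrecht~\cite{BHW} introduced the procedure for hypergraphs.
They found that uniqueness fails in general, but holds for \emph{uniformable} hypergraphs, whose vertices can be given positive weights so that all edges weigh the same.
Their proof, the only one we know of, follows the scheme used for graphs.
It translates decompositions into maximal laminar families of cuts and compares two such families by an induction with four cases.
This requires a series of uncrossing statements, a congruence lemma for the weights of crossing shores, and a detailed analysis of crossing cuts with two opposite corners of size one.

\paragraph*{Contribution}
We give a simpler proof of the main result of~\cite{BHW}, which includes Lov\'asz's theorem as the $2$-uniform case.

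\begin{maintheorem}
Let $H$ be a matching covered, uniformable hypergraph.
Up to order, isomorphism and parallel edges, all runs of the tight cut decomposition procedure on $H$ return the same list of hyperbricks.
\end{maintheorem}

We compare only the \emph{first} cuts of two runs.
Two opposite corners of these cuts are tight (Lemma~\ref{lem:corners}), and cutting off both corners turns either first step into the same four hypergraphs (Lemma~\ref{lem:iso}).
The theorem follows at once by induction.
It makes no difference whether the cuts cross, whether they consist of the same edges, or how large their corners are.
In Section~\ref{sec:weaker} we observe that the proof applies to a larger class of hypergraphs.

The plan of passing to isomorphic refinements is borrowed from the Schreier--Zassenhaus proof of the Jordan--H\"older theorem (see~\cite[Chapter~I]{Lang}).
The facts collected in Proposition~\ref{prop:basic} are from~\cite{BHW}.
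Lemma~\ref{lem:corners} is the usual submodular uncrossing, which for graphs goes back to~\cite{ELP} (see also~\cite{CFLLZ}); its first assertion is in~\cite{BHW}.
Lemma~\ref{lem:iso} extends to corners of any size the isomorphism that~\cite{BHW} obtains for distinct cuts with two corners of size one.
For graphs it is an easy consequence of uncrossing, and we claim no novelty for that case.
The simplification comes from proving it for every pair of tight cuts and letting it replace the whole case analysis.
Everything we use is proved below.

\subsection{Preliminaries}

A \emph{hypergraph} $H$ has a finite vertex set $V(H)$, and its edges are non-empty subsets of $V(H)$.
Edges with the same vertices are \emph{parallel}.
For $X\subseteq V(H)$ we write $\co X=V(H)\setminus X$.
An edge \emph{crosses} $X$ if it meets both $X$ and $\co X$.
The edges crossing $X$ form the \emph{cut} $\delta(X)=\delta(\co X)$, whose \emph{shores} are $X$ and $\co X$.

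\begin{definition}
A connected hypergraph $H$ with at least one edge is \emph{matching covered} if each of its edges belongs to some perfect matching.
A hypergraph $H$ is \emph{uniformable} if there are weights $m\colon V(H)\to\mathbb Z_{\geq1}$ and an integer $r$ with $m(e)=r$ for all edges $e$, where $m(X)=\sum_{v\in X}m(v)$.
\end{definition}

Whenever a uniformable hypergraph is given, we fix such $m$ and $r$.

\subsection{Tight Cuts and their Contractions}

\begin{definition}
Let $H$ be matching covered.
A set $X\subseteq V(H)$ and its cut are \emph{tight} if every perfect matching has exactly one edge crossing $X$.
They are \emph{trivial} if $|X|=1$ or $|\co X|=1$.

For tight $X$, let $\pi$ be the map that sends all of $X$ to a new vertex $x$ and fixes the other vertices.
The \emph{contraction} $H/X$ has vertex set $\co X\cup\{x\}$, and its edges are the images $\pi(e)$ of the edges $e\not\subseteq X$.
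The \emph{image} of a perfect matching $M$ of $H$ is $\{\pi(e): e\in M,\ e\not\subseteq X\}$.
\end{definition}

Adding a parallel copy of an edge does not change the tight sets, and changes the contractions only by parallel edges.
As the theorem disregards parallel edges, we identify them throughout, in particular after each contraction.

\begin{proposition}\label{prop:basic}
Let $X$ be a tight set of a matching covered hypergraph $H$.
\begin{enumerate}
\item The perfect matchings of $H/X$ are exactly the images of those of $H$, and $H/X$ is matching covered.
\item A set $Y$ is tight in $H/X$ if and only if $\pi^{-1}(Y)$ is tight in $H$.
\item If $H$ is uniformable, then $r$ does not divide $m(X)$, and $H/X$ is uniformable.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $e\in\delta(X)$ lies in a perfect matching, in which no other edge crosses $X$. Hence
\begin{equation}\label{eq:rest}
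X\setminus e\text{ is a disjoint union of edges of $H$, for every }e\in\delta(X).
\end{equation}

(i) The image of a perfect matching covers $x$ exactly once because $X$ is tight, so it is a perfect matching.
Conversely, take a perfect matching of $H/X$ and let $\pi(e)$ be its edge at $x$.
Replacing $\pi(e)$ by $e$ and the edges from~\eqref{eq:rest} gives a perfect matching of $H$ with the required image.
Thus every edge of $H/X$ is in a perfect matching, and contraction clearly preserves connectivity.

(ii) The edges of a perfect matching of $H$ that cross $\pi^{-1}(Y)$ correspond bijectively to the edges of its image that cross $Y$.
Now apply (i).

(iii) For $e\in\delta(X)$ we have $0<m(e\cap X)<r$, and $m(e\cap X)\equiv m(X)\pmod r$ by~\eqref{eq:rest}.
So $m(e\cap X)$ is the remainder of $m(X)$ modulo $r$, and this remainder is not zero.
If we take it as the weight of $x$, every edge of $H/X$ has weight $r$.
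\end{proof}

Let $X$ and $Y$ be disjoint tight sets of $H$.
By (ii), $Y$ is tight in $H/X$, so we can split $H/X$ along $\delta(Y)$.
Contracting the complement of $Y$ in $H/X$ gives $H/\co Y$.
Contracting $Y$ gives $H/X/Y$, which arises from $H$ by discarding the edges inside $X$ or inside $Y$ and then shrinking $X$ to $x$ and $Y$ to $y$.
In particular $H/X/Y=H/Y/X$, and neither $\{x\}$ nor $\{y\}$ is an edge of this hypergraph.

\section{The Tight Cut Decomposition}\label{sec:main}

The \emph{tight cut decomposition procedure} starts from the list whose only member is $H$.
While some member $K$ has a non-trivial tight set $X$, it replaces $K$ by $K/X$ and $K/\co X$.
Both have at least three vertices, and fewer than $K$, so the procedure terminates.
If $H$ is matching covered and uniformable, then by Proposition~\ref{prop:basic} so is every hypergraph that occurs.
The members of the final list, which have only trivial tight cuts, are called \emph{hyperbricks}.

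For the next two lemmas, let $S$ and $T$ be any two tight sets of a matching covered, uniformable hypergraph $H$.
Their \emph{corners} are
\[
A=S\cap T,\qquad B=S\cap\co T,\qquad C=\co S\cap T,\qquad D=\co S\cap\co T.
\]
Corners are allowed to be empty.

\begin{lemma}\label{lem:corners}
After replacing $T$ by $\co T$ if necessary, $A$ and $D$ are tight, and every edge that meets both $B$ and $C$ also meets both $A$ and $D$.
\end{lemma}

\begin{proof}
The sets $A\cup B$, $A\cup C$, $D\cup B$ and $D\cup C$ are tight, so $r$ divides none of their weights.
Hence if $r$ divides $m(A)$ or $m(D)$, then it divides neither $m(B)$ nor $m(C)$.
Replacing $T$ by $\co T$ exchanges the pair $A,D$ with the pair $B,C$, so we may assume that $r$ divides neither $m(A)$ nor $m(D)$.
Then neither $A$ nor $D$ is a disjoint union of edges, and so every perfect matching meets both $\delta(A)$ and $\delta(D)$.

An edge that crosses $A$ or $D$ crosses $S$ or $T$, and an edge that crosses both $A$ and $D$ crosses both $S$ and $T$.
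In terms of indicator functions, every edge $e$ satisfies
\begin{equation}\label{eq:submod}
\chi^{\delta(A)}(e)+\chi^{\delta(D)}(e)\ \leq\ \chi^{\delta(S)}(e)+\chi^{\delta(T)}(e).
\end{equation}
Summed over any perfect matching, each term on the left gives at least $1$ and each term on the right gives exactly $1$.
So $A$ and $D$ are tight, and~\eqref{eq:submod} is an equality for every edge in a perfect matching, that is, for every edge.
If $e$ meets $B$ and $C$, then the right side is $2$, so $e$ crosses both $A$ and $D$.
\end{proof}

Now we shrink everything outside $B$ to two vertices, one containing $A$ and the other containing $D$.
The next lemma says that it does not matter which of them absorbs $C$.

\begin{lemma}\label{lem:iso}
With $T$ chosen as in Lemma~\ref{lem:corners},
\[
H/A/\co S\ \cong\ H/T/D\qquad\text{and}\qquad H/A/\co T\ \cong\ H/S/D.
\]
\end{lemma}

\begin{proof}
Exchanging $S$ and $T$ fixes $A$ and $D$ and swaps $B$ and $C$, so it suffices to prove the first statement.
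Regard both hypergraphs as having vertex set $B\cup\{a,d\}$.
Here $a$ and $d$ stand for $A$ and $\co S=C\cup D$ in the first hypergraph, and for $T=A\cup C$ and $D$ in the second.

An edge $e$ of $H$ that meets $B$ has the same image in both.
This is clear if $e$ avoids $C$.
Otherwise $e$ meets $A$ and $D$ by Lemma~\ref{lem:corners}, and both images are $(e\cap B)\cup\{a,d\}$.
So the two hypergraphs have the same edges meeting $B$.

The only other possible edge is $\{a,d\}$.
If it occurs in one of the two hypergraphs, then it lies in the image of a perfect matching $M$ of $H$.
The remaining edges of this image are edges of $M$ that partition $B$.
The image of $M$ in the other hypergraph is a perfect matching by Proposition~\ref{prop:basic}, so it covers $a$ by an edge avoiding $B$.
This edge must be $\{a,d\}$.
\end{proof}

With these two lemmas, the induction step for the main theorem is a comparison of two sums.

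\begin{theorem}[Beckenbach, Hatzel and Wiederrecht~\cite{BHW}]\label{thm:unique}
Let $H$ be a matching covered, uniformable hypergraph.
Up to order, isomorphism and parallel edges, all runs of the tight cut decomposition procedure on $H$ return the same list of hyperbricks.
\end{theorem}

\begin{proof}
We view lists as multisets of isomorphism classes, write $+$ for their union with multiplicities, and argue by induction on $|V(H)|$.
If $H$ is a hyperbrick, there is nothing to prove.

Let $K$ be a matching covered, uniformable hypergraph with fewer vertices than $H$.
Let $L(K)$ be its list of hyperbricks, which is unique by induction, except that we take $L(K)$ to be empty if $K$ has two vertices.
Then \emph{every} tight set $X$ of $K$ satisfies
\begin{equation}\label{eq:add}
L(K)=L(K/X)+L(K/\co X).
\end{equation}
Indeed, if $X$ is non-trivial, we can start the procedure on $K$ with $X$.
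If $X$ is trivial, one contraction is a copy of $K$ and the other has two vertices.

Consider two runs on $H$ that start with the non-trivial tight sets $S$ and $T$.
They return $L(H/\co S)+L(H/S)$ and $L(H/\co T)+L(H/T)$, respectively.
The latter is symmetric in $T$ and $\co T$, so we may choose $T$ as in Lemma~\ref{lem:corners}.
Apply~\eqref{eq:add} to $A$ in $H/\co S$ and $H/\co T$, and to $D$ in $H/S$ and $H/T$.
This gives
\begin{align*}
L(H/\co S)+L(H/S)&=L(H/\co A)+L(H/A/\co S)+L(H/S/D)+L(H/\co D),\\
L(H/\co T)+L(H/T)&=L(H/\co A)+L(H/A/\co T)+L(H/T/D)+L(H/\co D).
\end{align*}
The right-hand sides are equal by Lemma~\ref{lem:iso}.
\end{proof}

\section{The Role of Uniformability}\label{sec:weaker}

The weights served only to show that certain sets cannot be partitioned into edges.
We can ask for this directly.

\begin{definition}
A set of vertices is \emph{matchable} if it is a disjoint union of edges; this includes the empty set.
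A matching covered hypergraph has \emph{unmatchable shores} if none of its tight sets is matchable.
\end{definition}

By Proposition~\ref{prop:basic}(iii), matching covered, uniformable hypergraphs have unmatchable shores.
The converse is false.
Take a matching covered graph $G$ with at least four vertices and add $V(G)$ as an edge.
The tight sets are still those of $G$, so they have odd size, whereas all edges have even size.
But one edge properly contains another, which is impossible in a uniformable hypergraph.

\begin{theorem}
The conclusion of Theorem~\ref{thm:unique} holds for every matching covered hypergraph $H$ with unmatchable shores.
\end{theorem}

\begin{proof}
Section~\ref{sec:main} uses uniformability in two places.
The first is the choice of $T$ in Lemma~\ref{lem:corners}, where we need that neither $A$ nor $D$ is matchable.
The union of two disjoint matchable sets is matchable, while the tight sets $A\cup B$, $A\cup C$, $D\cup B$ and $D\cup C$ are not.
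So if $A$ or $D$ is matchable, then neither $B$ nor $C$ is, and we replace $T$ by $\co T$.

The second is that the hypothesis must pass to contractions.
Suppose that a tight set $Y$ of $H/X$ is partitioned into edges.
If one of these edges, say $\pi(e)$, contains $x$, replace it by $e$ and the edges from~\eqref{eq:rest}.
We obtain a partition of $\pi^{-1}(Y)$ into edges of $H$.
This is a contradiction, since $\pi^{-1}(Y)$ is tight by Proposition~\ref{prop:basic}(ii).
\end{proof}

\section{Conclusion}

The uniqueness of the tight cut decomposition, for graphs and uniformable hypergraphs alike, comes down to one isomorphism between double contractions.
All that is needed to obtain it is that no shore of a tight cut can be partitioned into edges.
The example of non-uniqueness in~\cite{BHW} shows that some hypothesis is necessary.
We close with two questions.

\begin{enumerate}
\item Which matching covered hypergraphs with a matchable tight set still have a unique list of indecomposable pieces?
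\item Does the same refinement argument shorten the proofs of related uniqueness theorems, such as that of Liu and Silina~\cite{LS} for tight dicut decompositions?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BHW}
I.~Beckenbach, M.~Hatzel, S.~Wiederrecht:
The tight cut decomposition of matching covered uniformable hypergraphs.
arXiv:1812.05461 (2018).

\bibitem{CFLLZ}
G.~Chen, X.~Feng, F.~Lu, C.\,L.~Lucchesi, L.~Zhang:
Laminar tight cuts in matching covered graphs.
arXiv:2003.08622 (2020).

\bibitem{ELP}
J.~Edmonds, L.~Lov\'asz, W.\,R.~Pulleyblank:
Brick decompositions and the matching rank of graphs.
Combinatorica 2, 247--274 (1982).

\bibitem{Lang}
S.~Lang:
Algebra, revised third edition.
Graduate Texts in Mathematics 211, Springer (2002).

\bibitem{LS}
S.~Liu, O.~Silina:
Lattice structure and efficient basis construction for strongly connected orientations.
arXiv:2603.17424 (2026).

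\bibitem{Lovasz}
L.~Lov\'asz:
Matching structure and the matching lattice.
Journal of Combinatorial Theory, Series B 43, 187--222 (1987).

\bibitem{LM}
C.\,L.~Lucchesi, U.\,S.\,R.~Murty:
Perfect Matchings: A Theory of Matching Covered Graphs.
Algorithms and Computation in Mathematics 31, Springer (2024).

\end{thebibliography}

\end{document}
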